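# The $L^p$ Dirichlet Problem for Elliptic Systems on Domains with Sobolev Boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in the Sobolev scale, how rough the boundary may be in the $L^p$ Dirichlet problem for symmetric second order elliptic systems in $\mathbb R^n$, $n\ge3$. If $\partial\Omega$ is locally the graph of a continuous $W^{1,q}$ function with $q\ge2$, the problem is solved by a Poisson integral for all data in $L^p(\partial\Omega)$, $p\ge\frac{2(q-1)}{q-2}$. This exponent is sharp for every system. If $q<2$, then for every system that is coupled in some plane, such as the Lamé system, even the supremum of the data fails in general to control the solution in the interior.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded domain. Let $\mathcal Lu=-A_{ij}D_iD_ju$, where $u$ takes values in $\mathbb R^m$ and the $A_{ij}$ are constant real matrices with $A_{ij}^T=A_{ji}$. The symbol $L(\xi)=A_{ij}\xi_i\xi_j$ is assumed to satisfy the Legendre–Hadamard condition
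$$\mu|\xi|^2|\eta|^2\le L(\xi)\eta\cdot\eta\le\mu^{-1}|\xi|^2|\eta|^2,\qquad \xi\in\mathbb R^n,\ \eta\in\mathbb R^m. \tag{1.1}$$
We study the Dirichlet problem
$$\mathcal Lu=0\ \text{ in }\Omega,\qquad u=f\in L^p(\partial\Omega)\ \text{ on }\partial\Omega. \tag{1.2}$$
For Lipschitz $f$ it has a unique *weak solution*, characterized by $u-f\in H^1_0(\Omega)$. Our aim is to find out how much regularity of $\partial\Omega$ is needed to pass from Lipschitz data to $L^p$ data.

We call $\Omega$ a *$W^{1,q}$ domain* if each boundary point is the center of a cylinder $Z=\{|x'|<2r_1,\ |x_n|<2r_2\}$, in suitable Cartesian coordinates, such that $\Omega\cap Z=\{x\in Z: x_n>\psi(x')\}$. Here $\psi\in W^{1,q}(\mathbb R^{n-1})$ is continuous and compactly supported, and $|\psi|<r_2/2$. Lipschitz domains correspond to $q=\infty$. For $q<\infty$ the boundary may have a dense set of cusps.

The surface measure $\sigma$ is the perimeter measure of $\Omega$. In $Z$ it is given by $J\,dx'$, where $J=(1+|\nabla\psi|^2)^{1/2}$. We write $\|\cdot\|_p$ for the norm of $L^p(\partial\Omega,\sigma)$, and put
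$$S_h=\{x:\ |x'|<r_1,\ 0<x_n-\psi(x')<h\},\qquad 0<h<r_2/2 .$$
Finally, let
$$p(q)=\frac{2(q-1)}{q-2}\ \ (2<q<\infty),\qquad p(\infty)=2,\qquad p(q)=\infty\ \ (q\le2). \tag{1.3}$$

**Theorem 1.4.** *Let $\Omega$ be a $W^{1,q}$ domain with $2\le q\le\infty$, and let $p=p(q)$. There is a unique matrix kernel with $\mathcal K(x,\cdot)\in L^{p'}(\partial\Omega)$ for $x\in\Omega$ such that*
$$u(x)=\int_{\partial\Omega}\mathcal K(x,Q)f(Q)\,d\sigma(Q) \tag{1.5}$$
*is the weak solution whenever $f$ is Lipschitz. For every $f\in L^p(\partial\Omega)$, the function (1.5) satisfies $\mathcal Lu=0$ and, in each coordinate cylinder,*
$$\|u\|_{L^2(\Omega)}+\sup_h h^{-1/2}\|u\|_{L^2(S_h)}\le C\|f\|_p, \tag{1.6}$$
$$\lim_{h\to0}\frac1h\int_{S_h}|u(x)-f(x',\psi(x'))|^2\,dx=0. \tag{1.7}$$
*Moreover,*
$$\lim_{r\to0}\frac1{r^n}\int_{\Omega\cap B(Q,r)}|u(x)-f(Q)|\,dx=0\quad\text{for $\sigma$-a.e. }Q. \tag{1.8}$$

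By interior estimates, (1.8) implies that $u\to f$ nontangentially a.e. If $q>n-1$, then $\psi$ is differentiable a.e., so that nontangential approach is possible at almost every point.

There is a companion estimate for the regularity problem. We denote the tangential gradient by $\nabla_t$ and the conormal derivative by $\partial/\partial\nu$.

**Theorem 1.9.** *Under the assumptions of Theorem 1.4, the weak solution with data $f\in C_c^\infty(\mathbb R^n)$ satisfies*
$$\Big\|\frac{\partial u}{\partial\nu}\Big\|_{p'}+\|u\|_{H^1(\Omega)}+\sup_h h^{-1/2}\|\nabla u\|_{L^2(S_h)}\le C\big(\|f\|_p+\|\nabla_tf\|_p\big).$$

The hypotheses on $p$ and $q$ in Theorem 1.4 cannot be relaxed, even if one asks only for an interior bound for weak solutions:
$$\|u\|_{L^2(B)}\le C_B\|f\|_p\quad\text{for all balls $B\Subset\Omega$ and all Lipschitz $f$.} \tag{1.10}$$

**Theorem 1.11.** *Let $1\le q\le\infty$ and $1\le p<p(q)$. For every system $\mathcal L$ there is a $W^{1,q}$ domain on which (1.10) fails.*

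The remaining case is $q<2$, $p=\infty$. Here scalar equations and systems behave differently, since for a scalar equation the maximum principle gives (1.10) with $p=\infty$ on any domain. We say that $\mathcal L$ is *coupled* in a two-dimensional subspace $\Pi\subset\mathbb R^n$ if there is no invertible real matrix $R$ such that $R^TL(\xi)R$ is diagonal for all $\xi\in\Pi$.

**Theorem 1.12.** *Let $1\le q<2$, and suppose that $\mathcal L$ is coupled in some plane. Then there is a $W^{1,q}$ domain on which (1.10) fails for $p=\infty$.*

The Lamé operator $-\Delta-\beta\nabla\operatorname{div}$, with $\beta>-1$ and $\beta\ne0$, is coupled in every plane (Remark 5.10). Thus, for such an operator, *(1.10) holds on all $W^{1,q}$ domains if and only if $q\ge2$ and $p\ge p(q)$*. In particular, $H^1$ is the exact threshold of boundary regularity for the displacement problem of three-dimensional elasticity with bounded data.

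We recall what was known. For Laplace's equation on Lipschitz domains, Dahlberg [D] solved (1.2) with the nontangential maximal estimate $\|(u)^*\|_p\le C\|f\|_p$ for $p>2-\varepsilon$. For systems this was obtained for $p$ near $2$ in [DKV, F, G], and for $2-\varepsilon<p\le\infty$ in three-dimensional elasticity in [DK]. Shen [S] reached $2-\varepsilon<p<\frac{2(n-1)}{n-3}+\varepsilon$ for $n\ge4$. Outside the Lipschitz class, systems have been treated on domains whose normal has small mean oscillation [HMT]. All these hypotheses are scale invariant, which ours are not.

The closest earlier work is that of Jerison and Kenig [JK1, JK2] on harmonic measure. For Laplace's equation and $q>n-1$, the class of $W^{1,q}$ domains, the exponent $p(q)$ and the use of a Rellich identity are due to them. Their theory relies on the maximum principle. Rellich inequalities for harmonic functions with constants independent of the slope also appear in [AA].

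We should state the limits of our results. They do not determine the optimal range of $p$ for the nontangential maximal estimate on Lipschitz domains, the question left by [S]. For $q<\infty$ we obtain (1.6) in place of that estimate. Also, our solution is singled out by the kernel (1.5), and we make no claim of uniqueness under (1.8) alone.

The proof of Theorem 1.4 starts from a Rellich estimate in which the slope appears as a weight rather than in the constant. By duality, this estimate shows that the zero extension of $u$ is a sum of potentials of finite measures. The weak type $(1,1)$ theory of singular integrals then replaces the maximum principle in the proof of (1.8). The domain in Theorem 1.11 has a thin inward cusp.

For Theorem 1.12 we observe that, when $q<2$, a forest of thin vertical needles can have small $W^{1,q}$ norm and still act as a solid obstacle. The solidifying effect is the "crushed ice" phenomenon of [RT]. If the data vary around each needle, the solution sees their average against a matrix-valued equilibrium measure. We show that repeated averaging stays bounded only if the system decouples. This argument is related in spirit to the work of Kresin and Maz'ya on maximum principles for systems [KM]. Iterating a small violation of the maximum principle is also the mechanism of Li's recent polyharmonic counterexamples [L].

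Theorems 1.4, 1.9, 1.11 and 1.12 are proved in sections 2, 3, 4 and 5 respectively.

## 2. The Dirichlet Problem

We write $a(u,v)=\int A_{ij}D_ju\cdot D_iv\,dx$ and extend functions in $H^1_0$ by zero. The form $a$ is symmetric, and by Plancherel's theorem $a(v,v)\ge\mu\|\nabla v\|_{L^2}^2$ on $H^1(\mathbb R^n)$.

We use two standard facts. First, a continuous $H^1(\mathbb R^n)$ function of bounded support that vanishes on $\partial\Omega$ restricts to an element of $H_0^1(\Omega)$. Second, if $\Omega$ lies locally above continuous graphs, then an $H^1(\mathbb R^n)$ function that vanishes a.e. outside $\Omega$ belongs to $H^1_0(\Omega)$.

Our first lemma is a simple case of Mosco convergence [Mo].

**Lemma 2.1.** *Let $\Omega$ lie locally above continuous graphs, and let $\Omega_k$ be open sets. Suppose that*

(i) *each compact subset of $\Omega$ lies in $\Omega_k$ for large $k$;*

(ii) *every weak limit point in $H^1(\mathbb R^n)$ of a bounded sequence $v_k\in H^1_0(\Omega_k)$ vanishes a.e. outside $\Omega$.*

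*Let $G\in H^{-1}(\mathbb R^n)$. Let $t=1$, or let $t=0$ and the sets be uniformly bounded. Then the solutions $z_k\in H^1_0(\Omega_k)$ of $\mathcal Lz_k+tz_k=G$ converge in $H^1(\mathbb R^n)$ to the solution $z\in H_0^1(\Omega)$ of the same equation.*

*Proof.* The sequence is bounded. Any weak limit point lies in $H^1_0(\Omega)$ by (ii) and solves the equation by (i), so it equals $z$. The energies $\langle G,z_k\rangle$ converge to $\langle G,z\rangle$, which gives strong convergence. ∎

Let $v\in H^1(\Omega)$ and $\mathcal Lv=F\in L^2(\Omega)$. We say that $\partial v/\partial\nu=g\in L^1_{loc}(\sigma)$ if
$$a(v,\zeta)=\int_\Omega F\cdot\zeta\,dx+\int_{\partial\Omega}g\cdot\zeta\,d\sigma\qquad\text{for all }\zeta\in C_c^\infty(\mathbb R^n). \tag{2.2}$$
By mollification, (2.2) then holds for compactly supported Lipschitz $\zeta$. If $v$ is smooth on $\mathbb R^n$, the Gauss–Green formula gives $g=N_iA_{ij}D_jv$, where $N$ is the outward unit normal.

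**Lemma 2.3.** *Let $\psi\in W^{1,2}(\mathbb R^{n-1})$ be continuous and compactly supported, and let $D=\{x_n>\psi(x')\}$. Suppose that $\phi\in C_c^\infty(\mathbb R^n)$, $v-\phi\in H^1_0(D)$ and $\mathcal Lv=F\in L^2(D)$. Then $g=\partial v/\partial\nu$ exists, and*
$$\int|g|^2\,dx'\le C\int|\nabla_t\phi|^2J^2\,dx'+C\|F\|_{L^2(D)}\|\nabla v\|_{L^2(D)}, \tag{2.4}$$
*where boundary functions are evaluated at $(x',\psi(x'))$ and $C$ depends only on the coefficients.*

*Proof.* Suppose first that $\psi$ is smooth. Then $v\in H^2(D)$, and the symmetry of the coefficients yields the Rellich identity
$$\int_{\partial D}\Big\{N_n\,A_{ij}D_jv\cdot D_iv-2\frac{\partial v}{\partial\nu}\cdot D_nv\Big\}d\sigma=2\int_DF\cdot D_nv\,dx. \tag{2.5}$$
On $\partial D$ write $\nabla v=b\otimes N+\nabla_t\phi$. The integrand on the left is
$$-N_n\,L(N)b\cdot b+O\big(|b||\nabla_t\phi|+|\nabla_t\phi|^2\big).$$
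Since $-N_n\,d\sigma=dx'$, we obtain
$$\mu\int|b|^2dx'\le C\int\big(|b||\nabla_t\phi|+|\nabla_t\phi|^2\big)J\,dx'+2\|F\|_{L^2}\|\nabla v\|_{L^2}.$$
Cauchy's inequality and $J\ge1$ give (2.4).

In general, let $\psi_k$ be mollifications of $\psi$. They converge to $\psi$ uniformly and in $W^{1,2}$. Define $D^k$ and $J_k$ accordingly. Let $v_k-\phi\in H^1_0(D^k)$ solve $\mathcal Lv_k+v_k=(F+v)1_D$. By Lemma 2.1, $v_k-\phi\to v-\phi$ in $H^1(\mathbb R^n)$. Hence $1_{D^k}\nabla v_k\to1_D\nabla v$ and $1_{D^k}\mathcal Lv_k\to1_DF$ in $L^2$.

Since
$$|\nabla_t\phi|^2J^2=|\nabla\phi|^2J^2-|\nabla\phi\cdot(\nabla\psi,-1)|^2,$$
the right side of (2.4) for $v_k$ converges to that for $v$. Thus a subsequence of the conormal derivatives $g_k$ converges weakly in $L^2(dx')$ to some $g$ satisfying (2.4). Finally, $\zeta(x',\psi_k)J_k\to\zeta(x',\psi)J$ in $L^2(dx')$, so (2.2) passes to the limit. ∎

Now let $\Omega$ be a $W^{1,q}$ domain with $q\ge2$. Cover $\partial\Omega$ by finitely many coordinate cylinders $Z_l$, including the one that defines $S_h$. Choose $\eta_l\in C_c^\infty(Z_l)$ with $\sum\eta_l=1$ near $\partial\Omega$. Define
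$$\omega(Q)=\max\{J_l(Q):Q\in Z_l\},$$
and let $\|\cdot\|_\omega$ and $\|\cdot\|_{1/\omega}$ be the norms of $L^2(\omega\,d\sigma)$ and $L^2(\omega^{-1}d\sigma)$. Then $\omega\ge1$ and $\omega\in L^{q-1}(\sigma)$. For $p=p(q)$ the exponent conjugate to $p/2$ is $q-1$. Hence, by Hölder's inequality and duality,
$$\|f\|_\omega\le C\|f\|_p,\qquad\|g\|_{p'}\le C\|g\|_{1/\omega}. \tag{2.6}$$

**Lemma 2.7.** *If $w\in H^1_0(\Omega)$ and $\mathcal Lw=F\in L^2(\Omega)$, then $\partial w/\partial\nu$ exists and*
$$\|\partial w/\partial\nu\|_{1/\omega}^2\le C\|F\|_{L^2}\|w\|_{H^1}. \tag{2.8}$$
*If $v$ is the weak solution with data $\phi\in C_c^\infty(\mathbb R^n)$, then $\partial v/\partial\nu$ exists and*
$$\|\partial v/\partial\nu\|_{1/\omega}+\|v\|_{H^1(\Omega)}\le C\big(\|\phi\|_\omega+\|\nabla_t\phi\|_\omega\big). \tag{2.9}$$

*Proof.* Apply Lemma 2.3 to $\eta_lw$, and note that $\|\mathcal L(\eta_lw)\|_{L^2(\Omega)}\le C\|F\|_{L^2}$. The conormal derivative of $\eta_lw$ is supported in $Z_l$, where $\omega^{-1}d\sigma\le dx'$. Summing over $l$ gives (2.8).

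The same argument bounds $\|\partial v/\partial\nu\|_{1/\omega}$ by the right side of (2.9) plus $C\|v\|_{H^1}$. To estimate this last term, put, in the coordinates of $Z_l$,
$$\Psi_l(x)=\chi_l(x_n)\,(\eta_l\phi)(x',\psi_l(x')), \tag{2.10}$$
where $\chi_l\in C_c^\infty(-r_2,r_2)$ equals $1$ on the range of $\psi_l$. The gradient of the last factor is at most $J_l|\nabla_t(\eta_l\phi)|$. So the $H^1$ norm of $\Psi=\sum\Psi_l$ is bounded by the right side of (2.9). The function $\Psi$ is continuous and equals $\phi$ on $\partial\Omega$. Hence $v-\Psi\in H_0^1(\Omega)$, and $\|v\|_{H^1}\le C\|\Psi\|_{H^1}$. ∎

For $F\in L^2(\Omega)$, let $w_F\in H^1_0(\Omega)$ solve $\mathcal Lw_F=F$. By (2.8), the formula
$$\int_\Omega Pf\cdot F\,dx=-\int_{\partial\Omega}f\cdot\frac{\partial w_F}{\partial\nu}\,d\sigma \tag{2.11}$$
defines a bounded operator $P:L^2(\omega\,d\sigma)\to L^2(\Omega)$. Taking $w_F\in C_c^\infty(\Omega)$ shows that $\mathcal L(Pf)=0$.

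If $f$ is Lipschitz and $u$ is the weak solution, then $a(w_F,f)=a(w_F,f-u)=\int F\cdot(f-u)$. By (2.2), this means that $Pf=u$. Since $\omega\,d\sigma$ is a finite measure, smooth functions are dense in $L^2(\omega\,d\sigma)$.

Let $\Gamma$ be the fundamental matrix of $\mathcal L$. It is even, smooth away from the origin, and homogeneous of degree $2-n$.

**Lemma 2.12.** *Let $f\in L^2(\omega\,d\sigma)$, and let $u=Pf$, extended by zero. Then there are $h_0,\dots,h_n\in L^1(\sigma)$ with $\|h_j\|_1\le C\|f\|_\omega$ such that*
$$u=\Gamma*(h_0\sigma)-\sum_{j=1}^nD_j\Gamma*(h_j\sigma)\quad\text{a.e. in }\mathbb R^n. \tag{2.13}$$

*Proof.* Let $\phi\in C_c^\infty(\mathbb R^n)$ and $F=\mathcal L\phi|_\Omega$. Then $w_F=\phi-v$, where $v$ is the weak solution with data $\phi$. By (2.11) and (2.9),
$$\Big|\int_{\mathbb R^n}u\cdot\mathcal L\phi\,dx\Big|\le C\|f\|_\omega\big(\|\phi\|_\omega+\|\nabla\phi\|_\omega\big).$$
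The Hahn–Banach theorem provides $h_j$ with $\|h_j\|_{1/\omega}\le C\|f\|_\omega$ and $\mathcal Lu=h_0\sigma-\sum D_j(h_j\sigma)$ in $\mathbb R^n$. By (2.6), $\|h_j\|_1\le C\|f\|_\omega$. Since $u$ has compact support, $u=\Gamma*\mathcal Lu$. ∎

For a finite measure $\lambda$ on $\mathbb R^n$, put
$$M\lambda(Q)=\sup_{r>0}\frac{|\lambda|(B(Q,r))}{r^{n-1}},\qquad T_*\lambda(Q)=\sup_{r>0}\Big|\int_{|x-Q|>r}\nabla\Gamma(Q-x)\,d\lambda(x)\Big|.$$
We need the following known estimate. For each Lipschitz graph $\Sigma$ and every finite measure $\lambda$, not necessarily supported on $\Sigma$,
$$\mathcal H^{n-1}\{Q\in\Sigma:\ M\lambda(Q)+T_*\lambda(Q)>t\}\le C_\Sigma\,|\lambda|(\mathbb R^n)/t. \tag{2.14}$$
For $M$ this follows from Vitali's covering lemma. For $T_*$ it is a consequence of the $L^2$ boundedness on Lipschitz graphs of singular integrals with smooth odd kernels homogeneous of degree $1-n$ [CMM]; see [M, Chapter 20] or [T, Chapter 2].

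**Proof of Theorem 1.4.** By interior estimates, $f\mapsto Pf(x)$ is bounded on $L^2(\omega\,d\sigma)$. It is therefore given by a kernel in $L^2(\omega^{-1}d\sigma)\subset L^{p'}$. The kernel is unique, since a measure is determined by its action on Lipschitz functions.

If $F$ vanishes outside $S_h$, integration along vertical segments gives $\|w_F\|_{L^2(S_h)}\le h\|\nabla w_F\|_{L^2}$. The energy identity then gives $\|w_F\|_{H^1}\le Ch\|F\|_{L^2}$. By (2.8) and (2.11),
$$\|Pf\|_{L^2(S_h)}\le Ch^{1/2}\|f\|_\omega. \tag{2.15}$$
With (2.6), this proves (1.6). For smooth $f$ we have $\|Pf-f\|_{L^2(S_h)}=O(h)$, which implies (1.7). The general case of (1.7) follows from (2.15) by density.

Next we prove (1.8) for smooth $f$. Let $z=Pf-f\in H^1_0(\Omega)$. At $\sigma$-a.e. $Q$, the complement of $\Omega$ has density $1/2$ and $r^{1-n}\int_{B(Q,r)}|\nabla z|^2\to0$; see [EG]. At such points Poincaré's inequality gives $r^{-n}\int_{B(Q,r)}|z|^2\to0$, as required.

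For general $f$, define
$$\mathcal Mf(Q)=\sup_{r>0}\frac1{r^n}\int_{\Omega\cap B(Q,r)}|Pf|\,dx .$$
Let $\lambda$ be a finite measure on $\partial\Omega$ and let $Q\in\partial\Omega$. Splitting $\lambda$ into its parts inside and outside $B(Q,2r)$, we see that the mean of $|\nabla\Gamma*\lambda|$ over $B(Q,r)$ is at most $C(M\lambda+T_*\lambda)(Q)$. The mean of $|\Gamma*\lambda|$ is at most $C\int|x-Q|^{2-n}d|\lambda|\le CM\lambda(Q)$. Thus, by Lemma 2.12 and (2.14),
$$\sigma\{Q\in\Sigma:\mathcal Mf(Q)>t\}\le C_\Sigma\|f\|_\omega/t. \tag{2.16}$$
For any smooth $\phi$, the upper limit of the expression in (1.8) is a.e. at most $\mathcal M(f-\phi)+C|f-\phi|$. Letting $\|f-\phi\|_\omega\to0$, we obtain (1.8) $\sigma$-a.e. on each Lipschitz graph. Countably many such graphs carry $\sigma$ [EG], and the proof is complete. ∎

## 3. The Regularity Problem

**Proof of Theorem 1.9.** Put $\Lambda=\|f\|_\omega+\|\nabla_tf\|_\omega$. In view of (2.6) and (2.9), it remains to show that $\|\nabla u\|_{L^2(S_h)}^2\le Ch\Lambda^2$. We use translations, in the manner of Savaré [Sa].

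Take $\eta\in C_c^\infty(Z)$ equal to $1$ on $\frac12Z$, and let $D=\{x_n>\psi(x')\}$. Define $\Psi$ from $\eta f$ as in (2.10). Then $z=\eta u-\Psi\in H^1_0(D)$. Moreover, $F=\mathcal L(\eta u)$ belongs to $L^2(D)$, and
$$\|F\|_{L^2}+\|z\|_{H^1}+\|\nabla D_n\Psi\|_{L^2}\le C\Lambda .$$
Write $z_h(x)=z(x-he_n)$, and likewise for $\Psi$. We have $z_h\in H^1_0(D)$ and $a(z_h,z_h)=a(z,z)$. Therefore
$$\begin{aligned}a(z_h-z,z_h-z)&=-2a(z,z_h-z)\\&=-2\int_DF\cdot(z_h-z)\,dx+2a(\Psi_{-h}-\Psi,z)\le Ch\Lambda^2 .\end{aligned}$$
Since $z_h=0$ on $S_h$, this gives $\|\nabla z\|^2_{L^2(S_h)}\le Ch\Lambda^2$. The same bound for $\nabla\Psi$ is clear from (2.10), and $u=z+\Psi$ on $S_h$. ∎

## 4. The Sharpness of the Exponent

In this section $x=(y,x'',x_n)$, with $y\in\mathbb R^2$ and $x''\in\mathbb R^{n-3}$. We denote by $\|v\|_{z,r}$ the root mean square of $v$ over $B(z,r)$. The subspace $\{y=0\}$ has zero $H^1$ capacity. As a result, solutions decay only slowly near a thin obstacle.

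**Lemma 4.1.** *There is $c_0\in(0,1/2)$ such that for each $\theta\in(0,c_0)$ there is $\kappa_0>0$ with the following property. Let $z\in\{y=0\}$, and let $E\subset\{|y|\le\kappa_0r\}$ be closed. Suppose that $w\in H^1(B(z,r))$, that $\mathcal Lw=0$ off $E$, and that $\zeta w\in H^1_0(B(z,r)\setminus E)$ for all $\zeta\in C_c^\infty(B(z,r))$. If $\|w-b\|_{z,r}\le c_0|b|$ for a vector $b\ne0$, then there is a vector $b'$ with*
$$|b'|\ge|b|/2,\qquad\|w-b'\|_{z,\theta r}\le c_0|b'|.$$

*Proof.* We may take $z=0$, $r=1$ and $|b|=1$. Choose $c_0$ so that every solution of $\mathcal Lv=0$ in $B(0,1)$ satisfies $|v|+|\nabla v|\le(2c_0)^{-1}\|v\|_{0,1}$ on $B(0,1/2)$.

Suppose that the conclusion fails for sequences $w_k$ and $b_k\to b$, with $E_k\subset\{|y|\le1/k\}$. By Caccioppoli's inequality, a subsequence of $w_k$ converges to some $v$, weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$. We have $\mathcal Lv=0$ off $\{y=0\}$, and hence in $B(0,1)$. Also $\|v-b\|_{0,1}\le c_0$. Therefore
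$$|v(0)|\ge1/2,\qquad \|v-v(0)\|_{0,\theta}\le\theta/2<c_0|v(0)|.$$
So $b'=v(0)$ works for large $k$, a contradiction. ∎

**Proof of Theorem 1.11.** We may assume that $p>1$. Since $p<p(q)$, there is $\alpha\in(0,1]$ with $|y|^{\alpha-1}\in L^q_{loc}(\mathbb R^2)$ and $p<1+1/\alpha$. Fix $\gamma\in(0,1)$ with $1+\gamma\le(1+1/\alpha)/p$, and then $\theta\in(0,c_0)$ with $\theta^\gamma<1/2$. For small $\kappa>0$ let
$$\Omega_0=\{|x'|^2-4<x_n<4\},\qquad\Omega=\{x\in\Omega_0:\ x_n>-(|y|/\kappa)^\alpha\}. \tag{4.2}$$
Then $\Omega$ is a $W^{1,q}$ domain, and also a $W^{1,2}$ domain. It contains the closure of $B=B(2e_n,1/4)$.

The Green matrix of $\Omega_0$ with pole at $0$ is real analytic away from the pole, so it does not vanish identically on $B$. We may therefore choose $F\in C_c^\infty(B)$ such that the solution $w_0\in H^1_0(\Omega_0)$ of $\mathcal Lw_0=F$ has $b=w_0(0)\ne0$. Fix $r_0<1/4$ such that $|w_0-b|\le c_0|b|/2$ on $B(0,2r_0)$.

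Let $w\in H^1_0(\Omega)$ solve $\mathcal Lw=F$. As $\kappa\to0$ we have $w\to w_0$ in $H^1$, because $C_c^\infty(\Omega_0\setminus\{y=0\})$ is dense in $H^1_0(\Omega_0)$. Fix $\kappa\le\min(\kappa_0,1)$ so small that $\|w-b\|_{z,r_0}\le c_0|b|$ for all $z=(0,z'',0)$ with $|z|<r_0$.

For such $z$ and $r\le r_0$, the set $B(z,r)\setminus\Omega$ lies in $\{|y|\le\kappa r\}$. Iterating Lemma 4.1, we obtain
$$\frac1{|B(z,r)|}\int_{B(z,r)}|w|\,dx\ge2^{-k-1}|b|\qquad\text{for }r=\theta^kr_0,\ k\ge0. \tag{4.3}$$

Now assume that (1.10) holds on $\Omega$. By (2.11), $g=\partial w/\partial\nu$ belongs to $L^{p'}(\sigma)$. We choose $z$ as above so that
$$\int_{B(z,r)}|g|^{p'}d\sigma\le Cr^{n-3}\quad\text{for all } r>0.$$
For $n=3$ there is nothing to choose. For $n>3$ almost every $z''$ will do, by the weak type estimate for the maximal function of a finite measure on $\mathbb R^{n-3}$. From (4.2), $\sigma(B(z,r))\le Cr^{n-2+1/\alpha}$ for $r\le r_0$. By Hölder's inequality, the measure $\lambda=F\,dx+g\,d\sigma$ therefore satisfies
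$$|\lambda|(B(z,r))\le Cr^{n-2+\gamma},\qquad r>0. \tag{4.4}$$

By (2.2), $w=\Gamma*\lambda$ in $\mathbb R^n$. By (4.4), the integral $c=\int\Gamma(z-\xi)\,d\lambda(\xi)$ converges absolutely, and for a.e. $x\in B(z,r)$,
$$|w(x)-c|\le C\int_{B(z,2r)}|x-\xi|^{2-n}\,d|\lambda|(\xi)+Cr^\gamma. \tag{4.5}$$
For $r\le r_0$, the function $w$ vanishes on the tube
$$\{|y|<\kappa(r/4)^{1/\alpha},\ |x''-z''|<r/4,\ -r/2<x_n<-r/4\}\subset B(z,r).$$
The mean of $|x-\xi|^{2-n}$ over this tube is at most $Cr^{2-n}\log(1/r)$, uniformly in $\xi$. This is seen by integrating first in $(x'',x_n)$.

Averaging (4.5) over the tube gives $|c|\le Cr^\gamma\log(1/r)$, so $c=0$. Averaging (4.5) over $B(z,r)$ now shows that the left side of (4.3) is at most $C\theta^{k\gamma}$. Since $\theta^\gamma<1/2$, this contradicts (4.3) for large $k$. ∎

## 5. The Case $q<2$

After a rotation we may assume that $\mathcal L$ is coupled in the plane $\Pi$ of the variables $y=(x_1,x_2)$. We write $x=(y,z)$. Since $n\ge3$, $x_n$ is one of the variables $z$. Let $\mathcal L_0=-\sum_{i,j\le2}A_{ij}D_iD_j$. Its fundamental matrix has the form
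$$\Gamma_0(y)=-H\log|y|+\Theta(y),\qquad H=\frac1{4\pi^2}\int_{S^1}L(\xi)^{-1}\,d\xi. \tag{5.1}$$
Here $\Theta$ is symmetric, even, smooth off the origin and homogeneous of degree $0$. We normalize it to have mean zero on $S^1$. Away from the origin, the Fourier transform of $\Gamma_0$ is $L(\xi)^{-1}$.

Let $K\subset\mathbb R^2$ be a finite union of disjoint closed discs. By Plancherel's theorem, the form $\langle\Gamma_0*\tau,\tau\rangle$ is coercive on the densities $\tau\in H^{-1/2}(\partial K)$ with total integral zero. Hence each $g\in C^\infty(\partial K)$ has a unique representation
$$g=e(g)+\Gamma_0*\tau\ \text{ on }\partial K,\qquad e(g)\in\mathbb R^m,\quad\int_{\partial K}\tau=0. \tag{5.2}$$
By elliptic regularity, $\Phi=\Gamma_0*\tau$ is smooth up to $\partial K$ from both sides. At infinity, $\nabla^k\Phi=O(|y|^{-1-k})$. Thus $e(g)$ is the value at infinity of an exterior solution with data $g$.

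In the same way, for each $\eta\in\mathbb R^m$ there is a smooth density $\rho^K_\eta$ on $\partial K$, with total integral $\eta$, whose potential is constant on $\partial K$. Pairing it with (5.2) gives
$$e(g)\cdot\eta=\int_{\partial K}g\cdot\rho^K_\eta .$$

By a *body* we mean a compact convex symmetric set $\mathcal B\subset\mathbb R^m$ with nonempty interior. Let $T_K\mathcal B$ be the closure of the set of all $e(g)$, where $g$ is smooth with values in the interior of $\mathcal B$. This is a body containing $\mathcal B$. The support functions of the two bodies are related by
$$h_{T_K\mathcal B}(\eta)=\int_{\partial K}h_{\mathcal B}(\rho_\eta^K). \tag{5.3}$$

**Lemma 5.4.** *Let $\mathcal B_0$ be the closed unit ball. There are sets $K_1,K_2,\dots$ as above such that the union of the bodies $\mathcal B_k=T_{K_k}\mathcal B_{k-1}$ is unbounded.*

*Proof.* Let the sequence $K_k$ run through all unions of three disjoint discs with rational centers and a common rational radius, each union occurring infinitely often. Suppose that the $\mathcal B_k$ stay bounded. Their support functions then increase to a norm $h$, and by (5.3),
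$$h(\eta)=\int_{\partial K}h(\rho^K_\eta)\quad\text{for every $K$ in the sequence.}$$

Let $\eta$ be an extreme point of $\{h\le1\}$. It is the mean of the unit vectors $\rho^K_\eta/h(\rho^K_\eta)$ with respect to the probability density $h(\rho_\eta^K)$. Therefore $\rho_\eta^K=s\,\eta$, where $s$ is a scalar probability density.

Let the discs have centers $y_1,y_2,y_3$ and radius $t$, and let $s_i$ be the mass of $s$ on the $i$th circle. Fix a point $y'$ on this circle, and let $y$ run over the same circle. The mean of $\log|y-y'|$ is $\log t$. The mean of $\Theta(y-y')$ is zero, by the inscribed angle theorem and the evenness of $\Theta$. Averaging the constant potential $\Gamma_0*\rho^K_\eta$ over the $i$th circle, we find that
$$s_i\log(1/t)\,H\eta+\sum_{j\ne i}s_j\,\Gamma_0(y_i-y_j)\eta+O(t) \tag{5.5}$$
does not depend on $i$. In particular, $s_i\to1/3$ as $t\to0$.

Now take $b\perp H\eta$, and put $\varphi(y)=b\cdot\Gamma_0(y)\eta$. Compare the scalar products of (5.5) with $b$ for $i=1,2$, and let $t\to0$. This gives $\varphi(y_1-y_3)=\varphi(y_2-y_3)$. The centers are arbitrary distinct rational points, so $\varphi$ is constant. Taking Fourier transforms, we get $b\cdot L(\xi)^{-1}\eta=0$ for $\xi\in\Pi\setminus\{0\}$.

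Thus $\eta$ is an eigenvector of every $H^{-1}L(\xi)^{-1}$, $\xi\in\Pi\setminus\{0\}$. The extreme points span $\mathbb R^m$, so these matrices commute. Consequently the symmetric matrices $H^{1/2}L(\xi)H^{1/2}$, $\xi\in\Pi$, commute, and a single orthogonal matrix diagonalizes them all. This contradicts the assumption that $\mathcal L$ is coupled in $\Pi$. ∎

Let $X$ be the completion of $C_c^\infty(\{|x'|<1\})$ in the norm $\sup|\psi|+\|\nabla\psi\|_{L^q}$, and let $\mathcal U=\{\psi\in X:\sup|\psi|<1\}$. For $\psi\in\mathcal U$,
$$\Omega_\psi=\{x\in B(0,3):\ x_n>\psi(x')\}$$
is a $W^{1,q}$ domain. Let $u_{\psi,f}$ be the weak solution in $\Omega_\psi$ with Lipschitz data $f$. Put
$$B=B(2e_n,1/4),\qquad E=\{|x'|<1/2,\ |x_n|<3/2\}.$$
By Lemma 2.1, the map $\psi\mapsto u_{\psi,f}\in L^2(B)$ is continuous for fixed $f$.

Fix a nonempty open set $\mathcal O\subset\mathcal U$. For a body $\mathcal B$, let $m(\mathcal B)$ be the supremum of $\|u_{\psi,f}\|_{L^2(B)}$ over all $\psi\in\mathcal O$ and all Lipschitz $f$ that vanish outside $E$ and map $\partial\Omega_\psi$ into $\mathcal B$. The following lemma is the only place where we use $q<2$.

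**Lemma 5.6.** *For every $K$ and every body $\mathcal B$, we have $m(T_K\mathcal B)\le m(\mathcal B)$.*

*Proof.* Consider a pair $\psi,f$ admissible for $T_K\mathcal B$. We begin with some reductions. Composing $f$ with the nearest point projection, we may assume that all its values lie in $T_K\mathcal B$. By continuity we may assume that $\psi\in C_c^\infty(\{|x'|<1\})$. By Theorem 1.4, $u_{\psi,f}$ then depends continuously on $f$ in the uniform norm. Using a partition of unity, we may thus assume that $f$ is a finite sum
$$f=\sum_l\lambda_l\,e(g_l),\qquad\lambda_l\in C_c^\infty(E),\quad\lambda_l\ge0,\quad\sum_l\lambda_l\le1,$$
where each $g_l$ is smooth with values in the interior of $\mathcal B$.

Let $\Phi_l$ be the potential associated with $g_l$ in (5.2). Redefine it inside $K$ so that it is Lipschitz and $e(g_l)+\Phi_l\in\mathcal B$ on $K$. Choose $\chi\in C_c^\infty(\mathbb R^2)$ with $0\le\chi\le1$ and $\chi=1$ on $K$, such that
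$$e(g_l)+\Phi_l\in\mathcal B\ \text{ on }\operatorname{supp}\chi\quad\text{for all }l. \tag{5.7}$$

*The needles.* For small $d>0$ put $\delta=d^{\,k}$, where $k>\max\{14,\,2/(2-q)\}$ is fixed. Tile $\mathbb R^2$ by squares $I$ of side $d$, with centers $y_I$. Fix $\beta_0\in C_c^\infty((-\frac12,\frac12)^2)$ equal to $1$ near the origin. For $y\in I$ define
$$\chi^d(y)=\chi\Big(\frac{y-y_I}\delta\Big),\qquad\Phi_l^d(y)=\beta_0\Big(\frac{y-y_I}d\Big)\Phi_l\Big(\frac{y-y_I}\delta\Big),$$
and let $K_I=y_I+\delta K$. Take $\vartheta\in C_c^\infty(\{|x'|<1\})$ with $0\le\vartheta\le1$ and $\vartheta=1$ for $|x'|\le1/2$. Set
$$\psi_d=\psi-\epsilon\,\vartheta\,(1-\chi^d).$$
Thus we lower the boundary but leave needles standing to the original height. We have
$$\int_{|x'|<1}|\nabla\chi^d|^q\,dx'\le Cd^{-2}\delta^{2-q}\to0 .$$
So we may fix $\epsilon>0$ such that $\psi_d\in\mathcal O$ for all small $d$. Multiplying the $\lambda_l$ by a cutoff function, we arrange that they vanish for $x_n\le\psi-\epsilon/2$. This does not change $f$ on $\partial\Omega_\psi$.

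The needles act as a solid obstacle. Indeed, if $v\in H^1(I)$ vanishes on $K_I$, then
$$\int_I|v|^2dy\le Cd^2\log(d/\delta)\int_I|\nabla_yv|^2dy,$$
and the constant tends to $0$ with $d$. Functions in $H^1_0(\Omega_{\psi_d})$ vanish where $y\in K_I$ and $x_n\le\psi$. Hence their weak limits vanish on $\{x_n<\psi\}$. Since $\Omega_\psi\subset\Omega_{\psi_d}$, Lemma 2.1 gives
$$u_{\psi_d,f}\to u_{\psi,f}\quad\text{in }L^2(B). \tag{5.8}$$

*The new data.* Let $\zeta:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
$$W=\sum_lc_l\,\Phi_l^d,\qquad c_l(x)=\lambda_l(x)\,\zeta\Big(\frac{x_n-\psi(x')}{d^3}\Big).$$
We check that $f+W$ maps $\partial\Omega_{\psi_d}$ into $\mathcal B$. It vanishes outside $E$. At a boundary point in $E$ with $\chi^d=0$ we have $x_n=\psi-\epsilon$, so it vanishes there too. At the other boundary points $x_n\le\psi$, and $f+W=\sum\lambda_l\,(e(g_l)+\Phi^d_l)$. This lies in $\mathcal B$ by (5.7) and convexity. Therefore
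$$\|u_{\psi_d,f}+u_{\psi_d,W}\|_{L^2(B)}\le m(\mathcal B).$$
In view of (5.8), it remains to show that $u_{\psi_d,W}\to0$ in $L^2(B)$. Since $W=0$ on $B$, this follows from coercivity once we prove that
$$|a(W,\phi)|\le Cd^{1/2}\|\phi\|_{H^1}\qquad\text{for }\phi\in C_c^\infty(\Omega_{\psi_d}). \tag{5.9}$$

*Proof of (5.9).* Consider one term $c\,\Phi=c_l\Phi^d_l$. We have $\|c\|_{C^2}\le Cd^{-6}$. The decay of $\Phi_l$ gives
$$\|\Phi\|_{L^2(E)}\le C(\delta/d)^{1/2},\qquad\int_I|\nabla\Phi|^2dy\le C,\qquad|\mathcal L_0\Phi|\le C\delta d^{-3}\ \text{ on }I\setminus K_I .$$
Since $k>14$, any integral of $|\Phi|(|\nabla c|+|\nabla^2c|)(|\phi|+|\nabla\phi|)$ is bounded by the right side of (5.9). We call such terms admissible. Up to an admissible term, $a(c\Phi,\phi)$ is the sum over $i\le n$ and $j\le2$ of
$$\int c\,A_{ij}D_j\Phi\cdot D_i\phi\,dx .$$
For $i\ge3$, $\Phi$ does not depend on $x_i$. Two integrations by parts turn the integral into $\int A_{ij}\Phi\cdot D_j(\phi\,D_ic)\,dx$, which is admissible.

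For $i\le2$ we integrate first over a square $I$, with $z$ fixed. Call the pair $(I,z)$ *bad* if $0<x_n-\psi(x')<d^3$ at some point $(y,z)$ with $y\in K_I$. Only $O(d^{-2})$ squares and a bounded set of $z$ are involved. For each square, the bad $z$ in this set have measure at most $C(d^3+\delta)$. By the Cauchy–Schwarz inequality, the bad pairs contribute at most $Cd^{1/2}\|\nabla\phi\|_{L^2}$.

If $(I,z)$ is not bad, then $c\phi$ vanishes on $K_I\times\{z\}$. Indeed, at each point of this set either $x_n\le\psi=\psi_d$ or $c=0$. Since $\Phi$ has compact support in $I$, summing over $i,j\le2$ gives
$$\int_Ic\,A_{ij}D_j\Phi\cdot D_i\phi\,dy=\int_{I\setminus K_I}\mathcal L_0\Phi\cdot c\phi\,dy+\int_IA_{ij}\Phi\cdot D_j(\phi\,D_ic)\,dy .$$
The first term contributes at most $C\delta d^{-3}\|\phi\|_{L^2}$ in total, and the second is admissible. This proves (5.9) and the lemma. ∎

**Proof of Theorem 1.12.** Fix a smooth $\psi\in\mathcal O$. Fix also $\lambda\in C_c^\infty(E)$ with $0\le\lambda\le1$, not identically zero on $\partial\Omega_\psi$. Solutions are real analytic, so $e\mapsto\|u_{\psi,\lambda e}\|_{L^2(B)}$ is a norm on $\mathbb R^m$. Hence $m(\mathcal B_k)\to\infty$ for the bodies of Lemma 5.4. By Lemma 5.6, $m(\mathcal B_k)\le m(\mathcal B_0)$. Thus $m(\mathcal B_0)=\infty$.

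The open set $\mathcal O$ was arbitrary. It follows that for each $k$ the open set
$$\{\psi\in\mathcal U:\ \|u_{\psi,f}\|_{L^2(B)}>k\ \text{ for some Lipschitz $f$ with }|f|\le1\}$$
is dense in $\mathcal U$. By Baire's theorem, these sets have a dense intersection. For every $\psi$ in the intersection, (1.10) fails on $\Omega_\psi$ with $p=\infty$. In particular, the failure is generic in this family of domains. ∎

**Remark 5.10.** For the Lamé operator, $L(\xi)=|\xi|^2I+\beta\,\xi\otimes\xi$. Let $e_1,e_2$ be an orthonormal basis of a plane $\Pi$, and put $S=L(e_1)+L(e_2)$. If the operator were not coupled in $\Pi$, the matrices $S^{-1}L(\xi)$, $\xi\in\Pi$, would commute. They leave $\Pi$ invariant, and $S=(2+\beta)I$ on $\Pi$. But $e_1\otimes e_1$ and $(e_1+e_2)\otimes(e_1+e_2)$ do not commute. So the operator is coupled in $\Pi$ whenever $\beta\ne0$.
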